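\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{On the directions determined by a Cartesian product over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the direction theorem of Di Benedetto, Solymosi and White to all fields and to Cartesian products of all sizes. In characteristic $p$, a product $A\times B$ with $|A|\geq |B|\geq 2$ determines at least $\min\{p+1,|A||B|-|B|+2\}$ directions. It also determines more than $(1/2-O(1/p))|A||B|$ directions, unless it has the same directions as its affine span over a finite subfield. The constant $1/2$ is best possible, and this second statement holds for every finite non-collinear point set. We further strengthen the original inequality, in prime fields too, by counting directions with truncated multiplicities. The proofs use an interpolation polynomial whose nodes are the roots of the R\'edei polynomial.
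\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $p$, with the convention $p=\infty$ in characteristic zero, and let $U$ be a finite set of points of the affine plane $AG(2,K)$. We write $u=(a_u,b_u)$. The slopes of the lines joining two points of $U$ form the set
\[ D(U)=\left\{\frac{b_u-b_v}{a_u-a_v}\colon u,v\in U,\ u\neq v\right\}\subset K\cup\{\infty\} \]
of directions \emph{determined} by $U$.

For $K=GF(p)$, Sz\H{o}nyi \cite{ts}, building on R\'edei \cite{r}, proved that $|D(U)|\geq(|U|+3)/2$ when $U$ is non-collinear and $|U|\leq p$. Di Benedetto, Solymosi and White \cite{dsw} nearly doubled this for Cartesian products. They showed that if $A,B\subset GF(p)$, $|A|,|B|\geq2$ and $|A||B|<p$, then
\begin{equation}\label{dsw}
|D(A\times B)|\geq |A||B|-\min\{|A|,|B|\}+2,
\end{equation}
and they gave infinitely many cases of equality.

In other fields there are large sets with few directions, namely vector spaces over finite subfields. Among sets of exactly $q$ points in $AG(2,q)$, only translates of such spaces can determine fewer than $(q+3)/2$ directions. This is due to Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi \cite{bbbss} and Ball \cite{ball}, with the last case settled by Sziklai \cite{sz1}. We know of no such description for smaller sets. Fancsali, Sziklai and Tak\'ats \cite{fst} bounded their number of directions in terms of an auxiliary algebraic parameter. Yip \cite{y1,y2} obtained versions of (\ref{dsw}) in $GF(q)$, with hypotheses or error terms depending on $q$. Mohammadi \cite{m} proved a quadratic bound for $A\times A$ in $GF(p^2)$ when $p^{2/3}\ll|A|<p$ and $A$ lies in no affine copy of $GF(p)$.

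Our main theorem places no restriction on the field or on the size of the product. We write $\langle X\rangle_F$ for the span of $X$ over a subfield $F$, and for $p<\infty$ we put
\[ c_p=\max\left\{\frac13,\ \frac{p}{2p+3}\right\}.\]

\begin{theorem}\label{t1}
Let $A,B\subset K$ be finite sets with $|A|=m\geq|B|=n\geq2$, and let $D=D(A\times B)$.
\begin{enumerate}[(i)]
\item We have $|D|\geq\min\{p+1,\ mn-n+2\}$.
\item Let $p<\infty$, and translate so that $0\in A\cap B$. Either $|D|>c_p\,mn+1$, or there is a finite subfield $F\subset K$ such that
\[ D=D(\langle A\rangle_F\times\langle B\rangle_F)\quad\text{and}\quad |D|\geq\frac{|\langle A\rangle_F|\,|\langle B\rangle_F|}{|F|}+1.\]
If $m\leq2p$, then $c_p$ may be replaced by $1/2$.
\end{enumerate}
\end{theorem}

Part (i) contains (\ref{dsw}). In part (ii) the loss of a factor of two is unavoidable: we show in Section~\ref{last} that for odd $p$ the constant $c_p$ cannot be replaced by anything larger than $1/2$. The dichotomy does not need the product structure, and it gives a theorem of the type in \cite{ball,bbbss} for sets of any size.

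\begin{theorem}\label{t2}
Let $p<\infty$, and let $U\subset AG(2,K)$ be a finite non-collinear set containing the origin. If $|D(U)|\leq c_p|U|+1$, then there is a finite subfield $F\subset K$ such that $V=\langle U\rangle_F$ satisfies
\[ D(V)=D(U)\quad\text{and}\quad \frac{|V|}{|F|}+1\leq|D(U)|\leq\frac{|V|-1}{|F|-1}.\]
\end{theorem}

Although (\ref{dsw}) is attained, it is only the first in a family of inequalities. For a direction $d$, let $e_d$ be $|U|$ minus the number of lines of direction $d$ that meet $U$. Thus $e_d\geq1$ exactly when $d\in D(U)$. For $U=A\times B$ and $d\neq\infty$ we have $e_d=|A||B|-|dA-B|$.

\begin{theorem}\label{t3}
Let $A,B,D$ be as in Theorem~\ref{t1}. Let $k$ be an integer with $1\leq k\leq(mn+3)/2-n$ and $mn<p+k$, and put $j=\min\{k,\lfloor n/2\rfloor\}$. Then
\[ \sum_{d\in D}\min\{k,e_d\}\geq k(mn-k+1)-j(n-1-j).\]
\end{theorem}

The case $k=1$ is (\ref{dsw}), and the case $n=2$ is Pollard's inequality \cite{p} for $A-A$.

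In $GF(p^2)$ we can remove the lower bound on $|A|$ from Mohammadi's theorem, as asked for in \cite{m}. For $|A|\leq p^{2/3}$ we obtain the full bound (\ref{dsw}).

\begin{cor}\label{c1}
Let $A\subset GF(p^2)$ have $n\leq p$ elements and lie in no set of the form $\alpha\, GF(p)+\beta$. Then $|D(A\times A)|\geq(n^2+3)/2$. If $n\leq p^{2/3}$, then $|D(A\times A)|\geq n^2-n+2$.
\end{cor}

Inequality (\ref{dsw}) implies the clique bound of Hanson and Petridis \cite{hp}, and Theorem~\ref{t1} has a similar consequence. Let $Z$ be a finite subgroup of $K^*$, and suppose that $0\in A$, $|A|\geq 2$ and $A-A\subset Z\cup\{0\}$. Then $D(A\times A)\subset Z\cup\{0,\infty\}$. In the second alternative of Theorem~\ref{t1}(ii), all ratios of nonzero elements of $\langle A\rangle_F$ lie in $Z$. One of these elements lies in $Z$, so they all do. This proves the following.

\begin{cor}
Let $p<\infty$, let $Z$ be a finite subgroup of $K^*$, and let $0\in A\subset K$ satisfy $A-A\subset Z\cup\{0\}$. If $c_p|A|^2\geq|Z|+1$, then the additive group generated by $A$ is contained in $Z\cup\{0\}$.
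\end{cor}

In particular, in a generalized Paley graph with connection set $Z$, every maximal clique with at least $\sqrt{(|Z|+1)/c_p}$ vertices is a coset of an additive subgroup.

\section{Interpolation polynomials}\label{interp}

Let $U$ be a non-collinear set of $N$ points, and put $D=D(U)$. We replace $K$ by its algebraic closure and apply a shear $(a,b)\mapsto(a+\omega b,b)$ that makes the coordinates $a_u$ distinct. Then $\infty\notin D$, and every horizontal line is mapped to itself.

Put $L=K(y)$ and $\lambda_u=a_uy-b_u\in L$. Up to signs, $H=\prod_{u\in U}(x-\lambda_u)$ is the R\'edei polynomial of $U$. The degree of an element of $L[x]$ always means its degree in $x$, and subscripts $x,y$ denote partial derivatives. We regard $a,b,\lambda$ as functions on $U$. In an identity said to hold \emph{on $U$}, a polynomial $R\in L[x]$ stands for the function $u\mapsto R(\lambda_u)$. Every function $U\to L$ is \emph{interpolated} in this way by a unique polynomial of degree less than $N$.

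Let $P$ interpolate $a$, and put $\delta=\deg P$. We have $\delta\geq2$, since an identity $a=\alpha\lambda+\beta$ with $\alpha,\beta\in L$ would make $U$ collinear. Hence
\[ Q=yP-x \]
also has degree $\delta$, and it interpolates $b$.

For a set in $AG(2,q)$, the polynomial $(y^q-y)P$ is the remainder of $x^q-x$ modulo $H$, which was studied in \cite{fst}. Sziklai \cite{sz3} used its interpolation property over $GF(p)$. Defining $P$ by interpolation removes the dependence on $q$.

\begin{lemma}\label{poles}
Let $P_j$ interpolate $a\lambda^j$, where $0\leq j\leq N-2$.
\begin{enumerate}[(a)]
\item The finite poles of the coefficients of $P_j$ are simple and lie in $D$. For $d\in D$, the residue $((y-d)P_j)|_{y=d}\in K[x]$ vanishes at the $N-e_d$ distinct values $\lambda_u(d)$.
\item We have $yP_j=x^{j+1}+y^jS_j(x/y)$, where the coefficients of $S_j\in L[x]$ are regular at $y=\infty$. In particular, for $i>j+1$ the coefficient of $x^i$ in $P_j$ vanishes to order at least $i-j+1$ at $y=\infty$.
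\end{enumerate}
\end{lemma}

\begin{proof}
The denominators in Lagrange's formula are products of differences $\lambda_u-\lambda_v$, so all finite poles lie in $D$. Fix $d\in D$, and let $\mathcal O\subset L$ be the ring of functions regular at $d$. For each value $z$ of $\lambda_u(d)$, put $H_z=\prod_{\lambda_u(d)=z}(x-\lambda_u)$. These monic polynomials are pairwise comaximal in $\mathcal O[x]$. Hence some $R\in\mathcal O[x]$ of degree less than $N$ satisfies $R\equiv x-z\pmod{H_z}$ for every $z$. Then $R(\lambda_u)=a_u(y-d)$ for all $u$, so $R=(y-d)P$. Since $P_j$ is the remainder of $x^jP$ modulo $H$, we also have $(y-d)P_j\in\mathcal O[x]$. Setting $y=d$ in $(y-d)P_j(\lambda_u)=(y-d)a_u\lambda_u^j$ completes (a).

The nodes $\lambda_u/y$ take the distinct values $a_u$ at $y=\infty$. So the polynomial $S_j$ of degree less than $N$ with $S_j(\lambda_u/y)=b_u(\lambda_u/y)^j$ has coefficients regular there. Now (b) follows from $ay=\lambda+b$.
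\end{proof}

The leading coefficient of $P$ is nonzero and vanishes to order at least $\delta+1$ at infinity. It therefore has at least $\delta+1$ poles, all simple and all in $D$. This gives
\begin{equation}\label{deg}
|D|\geq\delta+1.
\end{equation}
The same count can be made for a determinant. Put $\Sigma(l)=\sum_{d\in D}\min\{l,e_d\}$.

\begin{lemma}\label{det}
Let $0\leq l<N/2$. Suppose there is no identity $ga=h$ on $U$ with $g,h\in L[x]$, $g\neq0$, $\deg g<l$ and $\deg h<N-l$. Then $\Sigma(l)\geq l(N-l+1)$.
\end{lemma}

\begin{proof}
We may assume $l\geq1$. Form the $l\times l$ matrix of the coefficients of $x^i$ in $P_j$, for $N-l\leq i<N$ and $0\leq j<l$. By hypothesis its determinant is nonzero. By Lemma~\ref{poles}(b), the determinant vanishes to order at least $l(N-l+1)$ at infinity. By Lemma~\ref{poles}(a), the residues of the $P_j$ at $d\in D$ lie in a space of dimension $e_d$. So the matrix of residues has rank at most $\min\{l,e_d\}$, and this bounds the order of the pole of the determinant at $d$. There are no other poles.
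\end{proof}

\section{Counting directions in a product}

In this section $U$ is the image of $A\times B$ under the shear. It has $N=mn$ points, with $m$ on each of the horizontal lines $b=z$, $z\in B$. As in \cite{dsw}, we specialize to the horizontal direction and differentiate. In characteristic zero the next lemma is akin to Abe's bound on the exponents of a multiarrangement \cite{abe}.

\begin{lemma}\label{wr}
Suppose that $gb=h$ on $U$, where $g,h\in L[x]$, $\deg g<N/2$ and $\deg h<N$. Suppose also that $g,h$ are regular at $y=0$, and that their values $g_0,h_0\in K[x]$ there are not both zero. Then either $\deg g+\deg h\geq N-n+1$, or $p<\infty$ and $h_0/g_0$ is a nonconstant element of $K(x^p)$. In the latter case $\max\{\deg g,\deg h\}\geq p$.
\end{lemma}

\begin{proof}
For $z\in B$, the monic polynomial $\prod_{b_u=z}(x-\lambda_u)$ divides $h-zg$. So $(x+z)^m$ divides $h_0-zg_0$. If $g_0=0$, this forces $h_0=0$. If $h_0/g_0$ is constant, it forces $\deg g_0\geq m(n-1)\geq N/2$. Hence $h_0/g_0$ is defined and nonconstant. If its derivative is zero, we are in the second case. Otherwise
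\[ g_0h_0'-g_0'h_0=g_0(h_0-zg_0)'-g_0'(h_0-zg_0)\]
is nonzero and divisible by $(x+z)^{m-1}$ for every $z\in B$. Thus $\deg g+\deg h-1\geq n(m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(i)]
By Lemma~\ref{poles}, $Q$ is regular at $y=0$. Lemma~\ref{wr} with $g=1$ and $h=Q$ gives $\delta\geq\min\{p,N-n+1\}$. Now apply (\ref{deg}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The identity $ga=h$ on $U$, with $\deg g\leq k-1$ and $\deg h\leq N-k$, is a system of $N$ linear equations in $N+1$ unknowns. In any nonzero solution both $g$ and $h$ are nonzero, since $\deg h<N$, $\deg g<N-1$ and $a$ vanishes at most once. Choose a nonzero solution with $\deg g$ minimal. Put $k_1=\deg g$ and $k_2=N-\deg h$, so that $0\leq k_1<k\leq k_2$.

We have $gb=yh-xg$ on $U$, and both $g$ and $yh-xg$ have degree at most $N-k<p$. After scaling this pair by a power of $y$, Lemma~\ref{wr} gives
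\[ k_1+\max\{N-k_2,\ k_1+1\}\geq N-n+1.\]
Since $2k_1+1\leq2k-1\leq N+2-2n<N-n+1$, it follows that $k_2-k_1\leq n-1$. In particular $k_2\leq k+n-2<N/2$.

We claim that Lemma~\ref{det} applies to both $l=k_1$ and $l=k_2$. Otherwise $g^*a=h^*$ on $U$, with $g^*\neq0$, $\deg g^*<l$ and $\deg h^*<N-l$. The polynomial $gh^*-g^*h$ vanishes on $U$ and has degree less than $N$, so $gh^*=g^*h$. If $l=k_1$ then $\deg g^*<\deg g$, and if $l=k_2$ then $\deg h^*<\deg h$. Each of these inequalities implies the other, and together they contradict the choice of $g$.

The function $\Sigma$ is concave, so its bounds at $k_1$ and $k_2$ give
\[ \Sigma(k)\geq k(N-k+1)-(k-k_1)(k_2-k).\]
With $i=k-k_1\leq k$, the last product is at most $i(n-1-i)\leq j(n-1-j)$.
\end{proof}

\section{Sets with few directions}

We return to a general set $U$ as in Section~\ref{interp}, and assume that $p<\infty$, $0\in U$ and $N\geq2\delta$. A polynomial in $L[x]$ is \emph{additive} if every exponent of $x$ in it is one of $1,p,p^2,\ldots$. Our aim is to show that $P$ is additive.

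Since $K$ is algebraically closed, an element of $K(x,y)$ is a $p$th power exactly when both its partial derivatives vanish. We will also use the rule
\[ \frac{d}{dy}R(\lambda_u)=(R_y+PR_x)(\lambda_u).\]
The case $R=P$ appears in \cite{sz3}, and differentiation along a family of lines is also used by Lewko \cite{l}. Taking the highest possible $p$-power root before differentiating goes back to R\'edei; see also \cite{ball,bbbss,sz2}.

\begin{lemma}\label{root}
The derivative $\mu=P_x$ is a nonzero element of $L$. Let $R\in L[x]$ have degree at most $\delta$ and take values in $K$ on $U$.
\begin{enumerate}[(a)]
\item We have $R=\gamma P+S$, where $\gamma=R_x/\mu\in L$ and $S\in L[x]$ are $p$th powers. For $R=Q$ we have $S=P/\mu-x$.
\item Suppose that $\gamma,S$ are not both in $K$. Write $\gamma=\eta^t$ and $S=g^t$ with $\eta\in L$, $g\in L[x]$, and $t$ the largest possible power of $p$. Then $\eta'\neq0$ and $g_x\neq0$. The polynomial $G=-(g_y+Pg_x)/\eta'$ interpolates $a^{1/t}$, and
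\[ \deg G=\delta+\deg g_x,\qquad N\leq t\deg G.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $R_y+PR_x$ vanishes on $U$ and has degree less than $2\delta$, so it is zero. Comparing degrees gives $R_x\in L$. This applies to $R=P$, so $\mu\in L$. If $\mu=0$ then $P_y=0$, which is impossible because the leading coefficient of $P$ has a simple pole.

Differentiating $R_y+PR_x=0$ in $x$ gives $(R_x)'=-\mu R_x$, and in particular $\mu'=-\mu^2$. Hence $\gamma'=0$. Also $S_x=0$ and $S_y=-P(R_x-\gamma\mu)=0$. This proves (a).

For (b), taking $t$th roots gives
\[ g(\lambda_u)=R(\lambda_u)^{1/t}-\eta a_u^{1/t}.\]
Hence $g_y+Pg_x=-\eta'a^{1/t}$ on $U$, and the left side has degree less than $2\delta$. If $\eta'=0$, then $g_y+Pg_x=0$. As $\deg g<\delta$, this gives $g_x=g_y=0$, contrary to the choice of $t$. So $\eta'\neq0$, and $G$ interpolates $a^{1/t}$. The polynomial $G^t-P$ vanishes on $U$, and it is nonzero because its $x$-derivative is $-\mu$. Since $N>\delta$, we get $N\leq t\deg G$. This rules out $g_x=0$, which would give $t\deg G\leq t\deg g\leq\delta$.
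\end{proof}

Apply Lemma~\ref{root} to $R=Q$. Write $s$ for the resulting power of $p$, and put $f=a^{1/s}$ and $\kappa=\delta/s$. We obtain $\eta$, $g$ and $G$, with $\deg g=\kappa$ and $\delta\leq\deg G<\delta+\kappa$, such that
\begin{equation}\label{low}
P=\mu(x+g^s),\qquad\text{and}\qquad g=b^{1/s}-\eta f,\quad G=f\quad\text{on }U.
\end{equation}
Note that $g(0)=0$, because $0\in U$. We now differentiate the identity for $g$ to all orders. As in \cite{ball}, we use Hasse derivatives, written $\partial_x^{(i)}$ and $\partial_y^{(i)}$.

\begin{lemma}\label{add}
If $\delta\leq c_pN$, then $P$ is additive.
\end{lemma}

\begin{proof}
By Lemma~\ref{root}(b) we have $N<(s+1)\delta$. If $p=2$ then $N\geq3\delta$, so $s>2$. Thus $s\geq\max\{p,3\}$ in every case, and
\[ 3\kappa\leq\delta,\qquad 2\delta+3\kappa\leq N.\]
We first record two consequences of these inequalities.

\medskip
\noindent(A) \emph{If $w_2f^2+w_1f+w_0=0$ on $U$, where $w_i\in L[x]$ and $\deg w_i<(3-i)\kappa$, then $w_0=w_1=w_2=0$.}

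Indeed, $w_2G^2+w_1G+w_0$ has degree less than $2\delta+3\kappa\leq N$, so it is zero. Each $w_i$ has degree less than $\deg G$, and the claim follows.

\medskip
\noindent(B) \emph{If $a^rE=\rho$ on $U$, where $r$ is a power of $p$ and $E,\rho\in L[x]$ have degree at most $\kappa$, then $E=0$.}

Suppose that $E\neq0$. Then $\rho/E$ takes distinct values $a_u^r\in K$ at $N-\kappa$ or more of the nodes $\lambda_u$. So $\rho/E\notin K$, and we can write $\rho/E=(h/e)^{p^i}$ with $h,e\in L[x]$ coprime and $i\geq0$ maximal. The function $h/e$ takes values in $K$ at the same nodes. Differentiating, we see that they are roots of
\[ (eh_y-he_y)+P(eh_x-he_x).\]
This polynomial has degree at most $\delta+2\kappa<N-\kappa$, so it is zero. The first bracket has degree at most $2\kappa<\delta$, so both brackets vanish. Then $h/e$ is a $p$th power, a contradiction.

\medskip
Let $W$ be the $L$-space of functions on $U$ of the form $\gamma f+\rho$, with $\gamma\in L$, $\rho\in L[x]$ and $\deg\rho\leq\kappa$. For $i\geq1$ put $E_i=\partial_x^{(i)}g$, so that $\deg E_i<\kappa$. The $j$th Hasse derivative of the identity $g(\lambda_u)=b_u^{1/s}-\eta a_u^{1/s}$ in $L$ shows that
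\begin{equation}\label{chain}
\sum_{i=1}^j a^i\,\partial_y^{(j-i)}E_i\in W\qquad(j\geq1).
\end{equation}

For the rest of the proof $r$ and $t$ denote powers of $p$, including $1$. Call $E\in L[x]$ \emph{$t$-flat} if $E=\alpha S^t$ with $\alpha\in L$ and $S\in L[x]$ monic. When $\alpha=0$ we take $S=1$. Such an $E$ satisfies
\begin{equation}\label{flat}
\begin{gathered}
\partial_x^{(i)}E=0,\qquad \partial_y^{(i)}E\in LE\qquad(0<i<t),\\
\partial_x^{(t)}E=\alpha(S_x)^t,\qquad \partial_y^{(t)}E\in\alpha(S_y)^t+LE,
\end{gathered}
\end{equation}
and it is $pt$-flat if $S_x=S_y=0$. We prove by induction on $t$ that
\begin{equation}\label{ind}
E_r\text{ is $t$-flat for every }r<t.
\end{equation}
This is vacuous for $t=1$. Assume it for $t$.

If $i<t$ is not a power of $p$, choose $r$ with $r<i<pr$. Then $\binom ir E_i=\partial_x^{(i-r)}E_r=0$, and $\binom ir$ is nonzero modulo $p$. Hence
\begin{equation}\label{gap}
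E_i=0\quad\text{whenever $i<t$ is not a power of $p$.}
\end{equation}
Taking $j=1,p,\ldots,t$ in turn in (\ref{chain}), and using (\ref{flat}) and (\ref{gap}), we obtain
\begin{equation}\label{inW}
a^rE_r\in W\qquad(r\leq t).
\end{equation}

We now show, for $r=1,p,\ldots,t$ in turn, that $E_r$ is $pt$-flat and $E_t$ is $pr$-flat. This will give (\ref{ind}) for $pt$. On reaching $r$ we already know that $E_t$ is $r$-flat, say $E_t=\beta T^r$. It follows that $E_i=\partial_x^{(i-t)}E_t=0$ for $t<i<t+r$. Take $j=r+t$ in (\ref{chain}), and consider a power $i<t$ of $p$ other than $r$. If $i<r$, then $E_i$ is $pt$-flat and $j-i<pt$. If $i>r$, then $E_i$ is $t$-flat and $j-i<t$. In both cases the $i$th term is an $L$-multiple of $a^iE_i$, so it lies in $W$ by (\ref{inW}). Only the terms $i=r$, $i=t$ and $i=r+t$ remain.

Suppose first that $r<t$, and write $E_r=\alpha S^t$. By (\ref{flat}),
\begin{equation}\label{three}
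a^{r+t}E_{r+t}+\alpha a^r(S_y)^t+\beta a^t(T_y)^r\in W,\qquad E_{r+t}=\alpha(S_x)^t=\beta(T_x)^r.
\end{equation}
If $\alpha\neq0$, then (\ref{inW}) and (B) give $a^rS^t=\gamma_1f+\rho_1\in W$ with $\gamma_1\neq0$. If $\beta\neq0$, they give $a^tT^r=\gamma_2f+\rho_2\in W$ with $\gamma_2\neq0$. If $\alpha$ or $\beta$ is zero, the terms of (\ref{three}) that would need the corresponding identity vanish, and we put $\gamma_i=1$ and $\rho_i=0$ for it. Multiplying (\ref{three}) by $S^tT^r$, we find that on $U$
\begin{multline*}
(\gamma_1f+\rho_1)(\gamma_2f+\rho_2)E_{r+t}+\alpha(\gamma_1f+\rho_1)(S_y)^tT^r\\
+\beta(\gamma_2f+\rho_2)(T_y)^rS^t=(\gamma f+\rho)S^tT^r
\end{multline*}
for some $\gamma f+\rho\in W$. Each of $E_{r+t}$, $S^t$ and $T^r$ has degree less than $\kappa$, so (A) applies. The coefficient of $f^2$ gives $E_{r+t}=0$, and hence $S_x=T_x=0$. The coefficient of $f$ then gives
\[ \alpha\gamma_1(S_y/S)^t+\beta\gamma_2(T_y/T)^r=\gamma.\]
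As $S$ and $T$ are monic, the logarithmic derivatives $S_y/S$ and $T_y/T$ vanish at $x=\infty$, so $\gamma=0$. Their poles at irreducible polynomials of $L[x]$ are simple. If $S_y\neq0$, the first term has a pole of order $t$, while the poles of the second have order at most $r<t$. This is impossible, so $S_y=0$, and then $T_y=0$. Thus $E_r$ is $pt$-flat and $E_t$ is $pr$-flat.

Now suppose that $r=t$. We may assume $\beta\neq0$. What remains of (\ref{chain}) is $a^{2t}E_{2t}+\beta a^t(T_y)^t\in W$, and again $a^tT^t=\gamma_2f+\rho_2$ with $\gamma_2\neq0$. Multiplying by $T^{2t}$ gives
\[ (\gamma_2f+\rho_2)^2E_{2t}+\beta(\gamma_2f+\rho_2)(T_y)^tT^t=(\gamma f+\rho)T^{2t}\]
on $U$. By (A), $E_{2t}=0$ and $(T_y/T)^t\in L$, so $T_y=0$. Also $\beta(T_x)^t=\binom{2t}{t}E_{2t}=0$. Thus $E_t$ is $pt$-flat, and the induction is complete.

Finally, take $t>\kappa$ in (\ref{gap}). Since $g(0)=0$, we conclude that $g$ is additive. By (\ref{low}), so is $P$.
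\end{proof}

It remains to find the subfield.

\begin{lemma}\label{field}
If $N\geq2\delta$ and $P$ is additive, then the conclusion of Theorem~\ref{t2} holds.
\end{lemma}

\begin{proof}
The set $V=\{v\in K^2\colon P(\lambda_v)=a_v\}$ is an additive group containing $U$. Let $v\in V$ be nonzero. If $a_v=0$, then Lemma~\ref{poles}(b) gives $b_v=S_0(-b_v/y)$, where $S_0(0)=0$. Evaluating at $y=\infty$ gives $b_v=0$, a contradiction. So $d=b_v/a_v$ is finite. If $d\notin D$, then $P$ is regular at $y=d$, and setting $y=d$ in $P(\lambda_v)=a_v$ gives $a_v=0$, again a contradiction. Hence $D(V)=D$. A non-collinear set with finitely many directions is finite, so we may apply Lemma~\ref{root} to $V$, with the same polynomial $P$.

Let $\mathcal C$ be the set of additive polynomials of degree at most $\delta$ that take values in $K$ on $V$. It contains $P$ and $Q$. Decompose each $R\in\mathcal C$ as in Lemma~\ref{root}(a). Let $t\geq p$ be the largest power of $p$ for which all these decompositions have the form
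\[ R=\eta_R^tP+g_R^t,\qquad \eta_R\in L,\quad g_R\in L[x].\]
Each $g_R$ is additive, so its $x$-derivative lies in $L$. Apply Lemma~\ref{root}(b) to an $R$ for which no larger power than $t$ is possible. We find that $a^{1/t}$ is interpolated on $V$ by an additive polynomial $G_t$ of degree $\delta$, and that $|V|\leq t\delta$. In particular $G_t\in\mathcal C$. For every $R\in\mathcal C$, the polynomial $\eta_RG_t+g_R$ takes the values $R(\lambda_v)^{1/t}$, so it also lies in $\mathcal C$.

Suppose that some exponent of $x$ occurring in a member of $\mathcal C$ is not a power of $t$, and let $r>1$ be the least one. Then $r$ occurs in $P$ or in some $g_R^t$. As $g_Q^t=P/\mu-x$, it occurs in some $g_R^t$ in either case. So $r/t$ occurs in $g_R$, and hence in $G_t$ or in $\eta_RG_t+g_R$. This contradicts the choice of $r$.

Thus all exponents in $P$ are powers of $t$, and $V$ is a vector space over $F=GF(t)$. The numbers $\delta$, $|\langle U\rangle_F|$ and $|V|$ are powers of $t$, and
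\[ \delta<|\langle U\rangle_F|\leq|V|\leq t\delta.\]
Hence $V=\langle U\rangle_F$ and $|V|=t\delta$. The lower bound on $|D|$ is now (\ref{deg}). The upper bound holds because each direction in $D$ accounts for at least $t-1$ nonzero vectors of $V$.

These conclusions are unchanged when we undo the shear. To see that $F$ lies in the original field, take linearly independent $u,v\in U$ and $\zeta\in F$. The vector $u+\zeta v$ is parallel to a difference of two points of $U$. That difference is $\alpha u+\beta v$ with $\alpha,\beta$ in the original field, and $\zeta=\beta/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t2} and \ref{t1}(ii)]
If $|D|\leq c_pN+1$, then $\delta\leq c_pN$ by (\ref{deg}), and Lemmas~\ref{add} and \ref{field} prove Theorem~\ref{t2}. When $0\in A\cap B$, the span of $A\times B$ is $\langle A\rangle_F\times\langle B\rangle_F$. This gives Theorem~\ref{t1}(ii) with the constant $c_p$.

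Now let $m\leq2p$ and $|D|\leq mn/2+1$. Then $N\geq2\delta$, so (\ref{low}) holds with $\kappa\leq mn/(2p)\leq n$. The set $U$ is the sum of its subsets $U_1$ and $U_2$, the images of $A\times\{0\}$ and $\{0\}\times B$. Since $b_u^{1/s}-\eta a_u^{1/s}$ is additive in $u$, the polynomial $g(x+z)-g(x)-g(z)$ vanishes on the $m\times n$ grid $\lambda(U_1)\times\lambda(U_2)$. Its degree in each variable is less than $\kappa\leq n$, so it is zero. Hence $g$ and $P$ are additive, and Lemma~\ref{field} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Translate so that $0\in A$. The span of $A$ over either subfield is $GF(p^2)$. By Theorem~\ref{t1}(ii), either $|D|>n^2/2+1$ or $|D|=p^2+1$. This proves the first bound.

Suppose that $|D|\leq n^2-n+1$, so that $\delta\leq n^2-n$. Lemma~\ref{wr} with $g=1$ and $h=Q$ gives a polynomial $C$ with $1\leq\deg C<n^2/p$ and $C(z^p)=z$ for all $z\in A$. Raise its coefficients to the $p$th power to obtain $\widetilde C$. Then $\widetilde C(z)=z^p$ and $C(\widetilde C(z))=z$ on $A$. If $\deg C=1$, every ratio of differences of elements of $A$ equals its own $p$th power, so $A$ lies in an affine copy of $GF(p)$. Therefore $\deg C\geq2$. Counting roots gives $n\leq(\deg C)^2<n^4/p^2$, and so $n>p^{2/3}$.
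\end{proof}

\section{Concluding remarks}\label{last}

The following product is built from Megyesi's example (see \cite{r,sz3}). Let $q$ be a power of an odd prime $p$, let $S$ be the set of nonzero squares in $GF(q)$, and choose $\omega\in GF(q^2)\setminus GF(q)$. Put
\[ A=\{0\}\cup S\cup\omega S,\qquad B=GF(q).\]
Both sets have $q$ elements. The nonzero differences of $A$ meet exactly $(q+3)/2$ cosets of $GF(q)^*$, represented by $1$, $\omega$ and $1-\omega z$ for $z\in S$. Hence
\[ |D(A\times B)|=\frac{(q-1)(q+3)}{2}+2=\frac{(q+1)^2}{2}.\]
On the other hand, $A$ generates $GF(q^2)$ additively, so the span of $A\times B$ over any subfield determines all $q^2+1$ directions. Letting $q$ grow, we see that Theorem~\ref{t1}(ii) fails with any constant larger than $1/2$. Thus $c_p$ is optimal up to $O(1/p)$. We have not decided whether the constant $1/2$ is valid without the condition $m\leq2p$.

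Theorem~\ref{t3} holds with equality for every admissible $k$ when $A=\{0,1,\ldots,m-1\}$, $B=\{0,1\}$ and $p>2m$. Theorem~\ref{t1}(i) is attained by the examples of \cite{dsw}, and also by a square grid larger than the $5\times5$ one given there. Let $p\geq43$, suppose that $K$ contains the group $Z_6$ of sixth roots of unity, and put $A=\{0\}\cup Z_6$. The nonzero differences of $A$ form the set $Z_6\cdot\{1,2,\sqrt{-3}\}$, so their ratios lie in at most seven cosets of $Z_6$. Therefore $A\times A$ determines exactly $44=7^2-7+2$ directions.

\end{document}
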